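\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\se}{\mathsf e}
\newcommand{\sj}{\mathsf j}
\newcommand{\spp}{\mathsf p}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Reduction to Second Order and Optimal Convergence Rates\\ in Stochastic Homogenization of Higher Order Elliptic Systems}
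\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $2m$-order elliptic system with bounded measurable coefficients can be embedded exactly in a symmetric second-order system satisfying the Legendre condition. The new coefficients are a pointwise quadratic function of the old ones, so interior estimates and corrector estimates pass from second order to every order. We apply this to random coefficients with a finite range of dependence. For $d\ge3$ we prove the optimal $O(\eps)$ convergence rate in $H^{m-1}$ in a bounded Lipschitz domain. For $d\ge 2$ we obtain the large-scale interior $C^{m-1,1}$ estimate.
\end{abstract}

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{DP}
\cL_\eps u_\eps=f\ \text{ in }\Omega,\qquad u_\eps-g\in H^m_0(\Omega;\R^n),
\end{equation}
where $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, $f\in H^{-m}(\Omega;\R^n)$, $g\in H^m(\Omega;\R^n)$, and
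\[
\cL_\eps u=(-1)^m\dv^m\big(A(x/\eps)\nabla^m u\big),\qquad m\ge1 .
\]
Here $A(y)$ is a linear map on the space $\bS$ of symmetric $m$-tensors with values in $\R^n$, and is measurable in $y$. We suppose that, for some $\mu\in(0,1]$,
\begin{equation}\label{c1}
|A(y)E|\le\mu^{-1}|E|,\qquad E\cdot A(y)E\ge E\cdot A_0E\qquad\text{for all }E\in\bS,
\end{equation}
where $A_0$ is a fixed symmetric map satisfying the Legendre--Hadamard condition:
\begin{equation}\label{c2}
|A_0E|\le\mu^{-1}|E|,\qquad (a\otimes\xi^m)\cdot A_0(a\otimes\xi^m)\ge\mu|a|^2|\xi|^{2m}\quad\text{for }a\in\R^n,\ \xi\in\R^d .
\end{equation}
The choice $A_0=\mu I$ covers Kirchhoff plates. Other choices cover linear elasticity and the real operators $b(D)^*a(x/\eps)b(D)$ with $b(\xi)$ injective and $a$ uniformly positive. By Plancherel's theorem, \eqref{c1}--\eqref{c2} imply
\begin{equation}\label{gar}
\int\nabla^m\varphi\cdot A\nabla^m\varphi\ge\mu\int|\nabla^m\varphi|^2\qquad\text{for }\varphi\in C_c^\infty(\R^d;\R^n),
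\end{equation}
so \eqref{DP} is uniquely solvable.

The first theorem is deterministic. It says that in the interior such a system is part of a second-order system of the most classical kind.

\begin{theorem}\label{tred}
Let $A_0$ satisfy \eqref{c2}. There exist an integer $N$, a linear map $\spp$ from $\R^N$ onto the symmetric $(m-1)$-tensors with values in $\R^n$, and a quadratic polynomial $M\mapsto\cA(M)$, from linear maps on $\bS$ to symmetric linear maps on $\R^{N\times d}$, such that the following holds for every $A$ satisfying \eqref{c1}.
\begin{enumerate}
\item[(i)] $\nu|X|^2\le X\cdot\cA(A(x))X\le\nu^{-1}|X|^2$ for all $X\in\R^{N\times d}$.
\item[(ii)] If $u\in H^m(B;\R^n)$ and $\dv^m(A\nabla^mu)=0$ in a ball $B$, then there is $U\in H^1(B;\R^N)$ with
\begin{equation}\label{lift}
\dv\big(\cA(A(x))\nabla U\big)=0\ \text{ in }B,\qquad \nabla^{m-1}u=\spp U,\qquad \|\nabla U\|_{L^2(B)}\le C\|\nabla^mu\|_{L^2(B)} .
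\end{equation}
\end{enumerate}
Here $N$, $\spp$, $\nu>0$ and $C$ depend only on $d,m,n,\mu$.
\end{theorem}

Since $\cA$ acts pointwise, $\cA(A(x))$ inherits periodicity, almost periodicity, stationarity, the range of dependence and the smoothness of $A$. Every interior bound for $\nabla U$ in terms of $\|\nabla U\|_{L^2(B)}$, known for second-order systems with such a structure, therefore holds for $\nabla^mu$. The theorem has content even for $m=1$, because a Legendre--Hadamard form cannot in general be made positive by adding null Lagrangians in the original unknowns \cite{Te}.

We apply the reduction to random media. Assume that $A$ is a random field such that
\begin{equation}\label{c3}
\begin{gathered}
A(\cdot+z)\text{ has the same law as }A\text{ for every }z\in\R^d,\\
A|_D\text{ and }A|_{D'}\text{ are independent whenever }\dist(D,D')>1 .
\end{gathered}
\end{equation}
For $E\in\bS$ there is a unique stationary, square integrable field $G_E=\nabla^m\chi_E$ of mean zero with $\dv^m(A(E+G_E))=0$; see Section 4. The homogenized coefficients are $\bar AE=\E[A(E+G_E)]$. We write $\cL_0=(-1)^m\dv^m(\bar A\nabla^m)$ and let $u_0$ solve \eqref{DP} with $\cL_0$ in place of $\cL_\eps$. The data $f,g$ are deterministic.

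\begin{theorem}\label{trate}
Let $\Omega$ be a bounded Lipschitz domain with connected boundary. Assume \eqref{c1}, \eqref{c2}, \eqref{c3}, and that either $n=1$ or $A=A^*$. Suppose $u_0\in H^{m+1}(\Omega;\R^n)$ and $0<\eps<1/2$. Then
\begin{equation}\label{rate}
\|u_\eps-u_0\|_{H^{m-1}(\Omega)}\le\cX\,\|u_0\|_{H^{m+1}(\Omega)}\cdot
\begin{cases}\eps&\text{if }d\ge3,\\ \eps\ln^2(1/\eps)&\text{if }d=2,\end{cases}
\end{equation}
where the random variable $\cX=\cX(\eps,u_0)$ satisfies $\E\exp((\cX/C)^\sigma)\le2$. The constants $C,\sigma>0$ depend only on $d,m,n,\mu$ and $\Omega$.
\end{theorem}

For $d\ge3$ the order $\eps$ cannot be improved (Remark \ref{ropt}).

For periodic coefficients, sharp rates for higher-order operators were obtained in the whole space in \cite{Pa}, in smooth domains in \cite{Su2}, and in Lipschitz domains by Niu, Shen and Xu \cite{NSX}. Theorem \ref{trate} is the random counterpart of \cite[Theorem 1.1]{NSX}. Almost periodic coefficients were treated in \cite{XN}.

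For random coefficients and $m=1$, the optimal theory under \eqref{c3} is due to Armstrong, Kuusi and Mourrat \cite{AKM} and to Gloria and Otto \cite{GO}. See \cite{BFJR} for boundary layers and \cite{Da} for differential forms. In Lipschitz domains, Wang and Xu \cite{WX} proved the rate $\eps\ln(1/\eps)$ for $m=1$, $d\ge3$ and $L^2$ data, for H\"older continuous coefficients with a spectral gap. We know of no earlier rate for random operators of order $2m\ge4$. In Lipschitz domains the bound without a logarithm appears to be new for $m=1$ as well.

\begin{theorem}\label{tlip}
Assume \eqref{c1}, \eqref{c2} and \eqref{c3}, and let $0<\sigma<d<q$. There is a random variable $r_*\ge1$ with $\E\exp((r_*/C)^\sigma)\le2$ and the following property. If $u_\eps\in H^m(B_R;\R^n)$ solves $\cL_\eps u_\eps=\sum_{|\alpha|\le m-1}D^\alpha f^\alpha$ in $B_R=B(0,R)$, then for $\eps r_*\le r\le R$,
\begin{equation}\label{lip}
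\Big(\fint_{B_r}|\nabla^mu_\eps|^2\Big)^{1/2}\le C\Big\{\Big(\fint_{B_R}|\nabla^mu_\eps|^2\Big)^{1/2}+\sum_{|\alpha|\le m-1}R^{m-|\alpha|}\Big(\fint_{B_R}|f^\alpha|^q\Big)^{1/q}\Big\}.
\end{equation}
The constant $C$ depends only on $d,m,n,\mu,\sigma,q$.
\end{theorem}

Estimates of this type go back to Avellaneda and Lin \cite{AL}. For random second-order operators they are due to Armstrong and Smart \cite{AS}; see also \cite{AM,GNO}. For periodic higher-order systems they were proved in \cite{NSX} in the interior and in \cite{NX} at the boundary.

Our results have three limitations. The pointwise condition \eqref{c1}--\eqref{c2} is stronger than \eqref{gar}, which is the coercivity assumed in \cite{NSX}. The norm in \eqref{rate} is $H^{m-1}$, whereas \cite{NSX} reaches $W^{m-1,2d/(d-1)}$. For $d=2$ we expect the factor $\ln^{1/2}(1/\eps)$, which we do not prove.

Let us outline the proofs. The field $\nabla^mu$ and the flux $A\nabla^mu$ are the two parts of a Hodge decomposition. Hence both are linear functions of $\nabla^kW$ for a single potential $W$, for any even $k\ge2m$. We take $U=\nabla^{k-1}W$. The equation becomes a pointwise linear constraint on $\nabla U$. For large $k$ we find a null Lagrangian that is positive definite on the constraint space, and $\cA$ is this null Lagrangian plus a penalty for the constraint.

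Several classical ideas enter here. Treating field and flux together is the basis of the variational principles in \cite{CG}, of least squares methods \cite{CLMM}, and of quasiharmonic fields \cite{IS}. Lemma \ref{lnull} is a form of the description of null Lagrangians in \cite{BCO}. The positivity comes from Reznick's averaging argument for Hilbert's seventeenth problem \cite{Re}.

The probabilistic input is quoted from \cite{GO,GNO} and applied to $\cA(A)$. Theorem \ref{trate} needs a further argument, since the reduction does not preserve Dirichlet conditions. Moreover, the two-scale expansion used in \cite{NSX} requires bounds on $\chi_E$ itself, and in a random medium $\chi_E$ is in general unbounded when $d\le2m$. We construct an expansion on Whitney cubes that needs only a bound for $\nabla^{m-1}\chi_E$ and the decay of its averages. The proof ends with a duality argument, as in \cite{Su1,Sh,NSX}.

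\section{Preliminaries}

\subsection{Symmetric tensors and null forms}

For a Euclidean space $V$, let $S^k(V)\subset V\otimes(\R^d)^{\otimes k}$ be the symmetric $k$-tensors with values in $V$. Thus $\bS=S^m(\R^n)$ and $S^k(V)\subset S^{k-1}(V)\otimes\R^d$. The space $S^k(V)$ is spanned by the tensors $w\otimes\xi^k$. An expression that is linear in $w$ and a homogeneous polynomial of degree $k$ in $\xi$ defines a unique linear map on $S^k(V)$.

For $Z\in S^k(V)$ define $Z[\xi]\in V$ by $w\cdot Z[\xi]=(w\otimes\xi^k)\cdot Z$. For a unit vector $\theta$,
\[
\Pi(\theta)w=w[\theta]\otimes\theta^m
\]
is the orthogonal projection of $\bS$ onto $\{a\otimes\theta^m:a\in\R^n\}$. By the Poincar\'e lemma, if $z\in H^1_{loc}(\R^d;S^{m-1}(\R^n))$ and $\nabla z$ takes values in $\bS$, then $z=\nabla^{m-1}y$ for some $y\in H^m_{loc}$.

A \emph{null form} on $(V\otimes\R^d)\times(V'\otimes\R^d)$ is a bilinear form $b(X,Y)=\sum b^{ij}_{\alpha\beta}X_{\alpha i}Y_{\beta j}$ with $b^{ij}_{\alpha\beta}=-b^{ji}_{\alpha\beta}$. If $U,U'\in H^1_{loc}$ and one of them has compact support, then $\int b(\nabla U,\nabla U')=0$. Hence, for $U,U'\in H^1_{loc}$ and a scalar $\zeta\in C_c^\infty$,
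\begin{equation}\label{ibp}
\int\zeta\,b(\nabla U,\nabla U')=-\int b(U\otimes\nabla\zeta,\nabla U').
\end{equation}

\begin{lemma}\label{lnull}
Let $k,l\ge1$. Let $b$ be a bilinear form on $S^k(V)\times S^l(V')$ with $b(w\otimes\xi^k,w'\otimes\xi^l)=0$ for all $w,w',\xi$. Then $b$ is the restriction of a null form on $(S^{k-1}(V)\otimes\R^d)\times(S^{l-1}(V')\otimes\R^d)$.
\end{lemma}

\begin{proof}
Taking components, we may assume $V=V'=\R$. Index the entries of a symmetric tensor by multi-indices, and write $b(Z,Y)=\sum c_{\alpha\beta}Z_\alpha Y_\beta$. The hypothesis says that $\sum_{\alpha+\beta=\gamma}c_{\alpha\beta}=0$ for each $\gamma$. So $b$ is a combination of differences $Z_\alpha Y_\beta-Z_{\alpha'}Y_{\beta'}$ with $\alpha+\beta=\alpha'+\beta'$.

If $\alpha\ne\alpha'$, choose $i,j$ with $\alpha_i>\alpha_i'$ and $\alpha_j<\alpha'_j$. Then $\beta_j>0$, and the pair $(\alpha-1_i+1_j,\beta+1_i-1_j)$ is closer to $(\alpha',\beta')$. By induction, $b$ is a combination of the forms
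\[
Z_{\sigma+1_i}Y_{\tau+1_j}-Z_{\sigma+1_j}Y_{\tau+1_i}.
\]
Each is the restriction of the null form $X_{\sigma i}X'_{\tau j}-X_{\sigma j}X'_{\tau i}$.
\end{proof}

\subsection{Two localization lemmas}

\begin{lemma}\label{lext}
Let $J\in L^2(B;\bS)$ satisfy $\dv^mJ=0$ in a ball $B$. Then $J$ has an extension $\tilde J\in L^2(\R^d;\bS)$ with $\dv^m\tilde J=0$ in $\R^d$ and $\|\tilde J\|_{L^2(\R^d)}\le C\|J\|_{L^2(B)}$.
\end{lemma}

\begin{proof}
The annulus $D=2B\setminus\overline B$ is connected, since $d\ge2$. Let $\varphi\in H^m(2B;\R^n)$. Poincar\'e's inequality on $D$ and the extension theorem give $\varphi'\in H^m(2B;\R^n)$ with $\varphi'=\varphi$ on $D$ and $\|\nabla^m\varphi'\|_{L^2(B)}\le C\|\nabla^m\varphi\|_{L^2(D)}$. Since $\varphi-\varphi'\in H_0^m(B)$,
\[
\Big|\int_BJ\cdot\nabla^m\varphi\Big|=\Big|\int_BJ\cdot\nabla^m\varphi'\Big|\le C\|J\|_{L^2(B)}\|\nabla^m\varphi\|_{L^2(D)}.
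\]
So there is $J'\in L^2(D;\bS)$, of norm at most $C\|J\|_{L^2(B)}$, with $\int_BJ\cdot\nabla^m\varphi=\int_DJ'\cdot\nabla^m\varphi$ for all $\varphi$. Take $\tilde J=J1_B-J'1_D$.
\end{proof}

\begin{lemma}\label{lproj}
Let $Q$ be a cube of side $\ell$, let $z\in H^1_0(3Q;S^{m-1}(\R^n))$, and put $\omega=\|\dist(\nabla z,\bS)\|_{L^2}$. There is $y\in H_0^m(5Q;\R^n)$ with
\[
\|\nabla z-\nabla^my\|_{L^2}+\ell^{-1}\|z-\nabla^{m-1}y\|_{L^2}\le C\omega .
\]
\end{lemma}

\begin{proof}
We may take $\ell=1$. Let $w\in S^{m-1}(\R^n)$ and $|\theta|=1$. The tensor $w\otimes\theta$ is symmetric exactly when $w=a\otimes\theta^{m-1}$ for some $a$, as one sees by contracting with vectors orthogonal to $\theta$. Let $\Pi'(\theta)$ be the orthogonal projection onto these $w$. By rotation invariance,
\[
|w-\Pi'(\theta)w|\le C\dist(w\otimes\theta,\bS)
\]
with $C$ independent of $\theta$.

Define $z_1$ by $\hat z_1(\xi)=\Pi'(\xi/|\xi|)\hat z(\xi)$. Then $\|\nabla z-\nabla z_1\|_{L^2(\R^d)}\le C\omega$, and $\nabla z_1=\nabla^my_1$ for some $y_1\in H^m_{loc}$. On the connected set $D=5Q\setminus\overline{3Q}$ we have $z=0$. After subtracting a polynomial of degree at most $m-1$, we thus have $\|y_1\|_{H^m(D)}\le C\omega$.

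Let $y=\zeta y_1$, where $\zeta\in C_c^\infty(5Q)$ equals $1$ on $3Q$. This gives the bound for $\nabla z-\nabla^my$. The other bound follows from Poincar\'e's inequality in $H^1_0(5Q)$.
\end{proof}

\section{Reduction to second-order systems}

Let $k\ge2m$ be an even integer, to be fixed in Lemma \ref{lpos}. Identify $S^{k-1}(\bS)$ with $\R^N$, and put $\bT=S^k(\bS)\subset\R^{N\times d}$. Define linear maps $\spp:\R^N\to S^{m-1}(\R^n)$ and $\se,\sj:\bT\to\bS$ by
\begin{gather*}
\spp(w\otimes\xi^{k-1})=|\xi|^{k-2m}\,w[\xi]\otimes\xi^{m-1},\\
\se(w\otimes\xi^k)=|\xi|^{k-2m}\,w[\xi]\otimes\xi^m,\qquad \sj(w\otimes\xi^k)=|\xi|^kw-\se(w\otimes\xi^k).
\end{gather*}
For $|\theta|=1$ this reads
\begin{equation}\label{ej}
\se(w\otimes\theta^k)=\Pi(\theta)w,\qquad\sj(w\otimes\theta^k)=w-\Pi(\theta)w .
\end{equation}
The map $\se$ is the restriction of $\spp\otimes I$ to $\bT$. Therefore
\begin{equation}\label{pe}
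\nabla(\spp U)=\se(\nabla U)\qquad\text{whenever }\nabla U\text{ takes values in }\bT.
\end{equation}
The map $\spp$ is onto. So is $(\se,\sj):\bT\to\bS\times\bS$: its range contains the pairs $(a\otimes\theta^m,0)$, which span $\bS\times\{0\}$, and $\se+\sj$ is onto.

Put $\kappa=\mu^3/2$ and
\[
\mathfrak q(E,J)=E\cdot A_0E-\frac\mu2|E|^2+\kappa|J|^2-E\cdot J,\qquad E,J\in\bS .
\]
Conditions \eqref{c1} and \eqref{c2} give, respectively,
\begin{equation}\label{qq}
\mathfrak q(E,A(x)E)\le0,\qquad \mathfrak q\big(\Pi(\theta)w,\,w-\Pi(\theta)w\big)\ge\kappa|w|^2 .
\end{equation}

\begin{lemma}\label{lpos}
There are an even integer $k\ge2m$ and a symmetric null form $\cN$ on $\R^{N\times d}$ such that
\begin{equation}\label{pos}
\cN(Z,Z)+\mathfrak q(\se Z,\sj Z)\ge c|Z|^2\qquad\text{for all }Z\in\bT .
\end{equation}
The numbers $k$ and $c>0$, and a bound for $\cN$, depend only on $d,m,n,\mu$.
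\end{lemma}

\begin{proof}
Let $K(\theta)$ be the symmetric map on $\bS$ with $w\cdot K(\theta)w=\mathfrak q(\Pi(\theta)w,w-\Pi(\theta)w)$. Then $\kappa I\le K(\theta)\le C I$. The entries of $K$ belong to the finite-dimensional space $\mathcal P$ of even polynomials of degree at most $4m$, restricted to the unit sphere. Consider
\[
T_kF(\xi)=c_k\int_{|\theta|=1}(\xi\cdot\theta)^{2k}F(\theta)\,d\theta,\qquad|\xi|=1,
\]
with $c_k$ chosen so that $T_k1=1$. By the Funk--Hecke formula, $T_k$ acts as a scalar on the spherical harmonics of each degree, so it maps $\mathcal P$ to itself. Its kernel concentrates at $\theta=\pm\xi$, so $T_k\to I$ on $\mathcal P$ as $k\to\infty$.

We can therefore fix an even $k\ge2m$, depending only on $d,m,n,\mu$, such that $T_k$ is invertible on $\mathcal P$ and $K_k=T_k^{-1}K$ satisfies $\frac\kappa2I\le K_k(\theta)\le CI$. Define
\[
\mathcal K(Z)=c_k\int_{|\theta|=1}Z[\theta]\cdot K_k(\theta)Z[\theta]\,d\theta,\qquad Z\in\bT.
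\]
A symmetric tensor $Z$ is determined by the polynomial $Z[\theta]$. Hence $\mathcal K(Z)\ge c|Z|^2$.

Since $(w\otimes\xi^k)[\theta]=(\xi\cdot\theta)^kw$, we have $\mathcal K(w\otimes\xi^k)=w\cdot K(\xi)w$ for $|\xi|=1$. By \eqref{ej}, the quadratic form $\mathcal K(Z)-\mathfrak q(\se Z,\sj Z)$ vanishes at every $w\otimes\xi^k$. Polarizing in $w$, we see that its symmetric bilinear form satisfies the hypothesis of Lemma \ref{lnull}. Extend it to a null form, by an extension depending linearly on the form, and let $\cN$ be the symmetric part of the extension. This is again a null form, and the left side of \eqref{pos} equals $\mathcal K(Z)$.
\end{proof}

Let $P$ be the orthogonal projection of $\R^{N\times d}$ onto $\bT$. For a linear map $M$ on $\bS$ put
\[
\mathcal R_MX=\big(X-PX,\ \sj PX-M\se PX\big),
\]
and define the symmetric map $\cA(M)$ by
\begin{equation}\label{defA}
Y\cdot\cA(M)X=\cN(X,Y)+\Lambda\,\mathcal R_MX\cdot\mathcal R_MY .
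\end{equation}
The constant $\Lambda$ is chosen below. Since $\cN$ is a null form, we have the following implication for $U\in H^1_{loc}$:
\begin{equation}\label{key}
\nabla U\in\bT\ \text{ and }\ \sj(\nabla U)=A\,\se(\nabla U)\ \text{ a.e.}\quad\Longrightarrow\quad\dv\big(\cA(A)\nabla U\big)=0 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{tred}]
(i) Let $M=A(x)$ and $Z=PX$. By \eqref{qq},
\[
\mathfrak q(\se Z,\sj Z)\le\mathfrak q(\se Z,M\se Z)+C|X||\mathcal R_MX|\le C|X||\mathcal R_MX| .
\]
Combining this with \eqref{pos} and $|X-Z|\le|\mathcal R_MX|$, we get
\[
\cN(X,X)\ge c|X|^2-C|X||\mathcal R_MX|.
\]
Thus (i) holds when $\Lambda=\Lambda(d,m,n,\mu)$ is large.

(ii) Subtracting a polynomial from $u$ and extending, we find $\tilde u\in H^m(\R^d;\R^n)$ with $\nabla^m\tilde u=\nabla^mu$ in $B$ and $\|\nabla^m\tilde u\|_{L^2(\R^d)}\le C\|\nabla^mu\|_{L^2(B)}$. Let $\tilde J$ be the extension of $A\nabla^mu$ from Lemma \ref{lext}. Put $h=\nabla^m\tilde u+\tilde J$, and define $Z$ by
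\begin{equation}\label{defZ}
\hat Z(\xi)=\hat h(\xi)\otimes\theta^k,\qquad\theta=\xi/|\xi| .
\end{equation}
The field $Z$ is real because $k$ is even. It takes values in $\bT$, and $\|Z\|_{L^2}=\|h\|_{L^2}$. Since $\hat Z=(\hat h\otimes\theta^{k-1})\otimes\theta$, it is curl free. So $Z=\nabla U$ for some $U\in H^1_{loc}(\R^d;\R^N)$.

The projection $\Pi(\theta)$ fixes the Fourier transform of $\nabla^m\tilde u$ and annihilates that of $\tilde J$. By \eqref{ej}, $\se Z=\nabla^m\tilde u$ and $\sj Z=\tilde J$. Hence \eqref{key} applies in $B$. By \eqref{pe}, $\spp U-\nabla^{m-1}u$ is constant in $B$. As $\spp$ is onto, we can remove this constant by adding a constant to $U$.
\end{proof}

\section{Correctors and dual correctors}

From now on we assume \eqref{c1}, \eqref{c2} and \eqref{c3}. For a random variable $X$ and a number $K>0$ we write
\[
X=\cO(K)\qquad\text{if}\qquad(\E|X|^p)^{1/p}\le Cp^CK\ \text{ for all }p\ge1.
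\]
The constant $C$ depends only on $d,m,n,\mu$, and in Section 5 also on $\Omega$. By the inequalities of Minkowski and H\"older, such bounds may be summed, integrated, multiplied, and raised to fixed positive powers. A bound $X=\cO(1)$ implies $\E\exp((|X|/C)^\sigma)\le2$ for suitable $C,\sigma>0$.

Let $\rho_r$ be the centered Gaussian density on $\R^d$ with covariance $r^2I$. The identity $F(x)-\rho_r*F(x)=\int\rho_r(z)\int_0^1z\cdot\nabla F(x-\tau z)\,d\tau\,dz$ shows that
\begin{equation}\label{moll}
\|\nabla F\|_{L^2(B(x,1))}=\cO(1)\text{ for all }x\quad\Longrightarrow\quad\|F-\rho_r*F\|_{L^2(B(x,1))}=\cO(r)\text{ for all }x .
\end{equation}

We use the following result for second-order systems. Parts (a) and (b) are Corollaries 1 and 2 of \cite{GO}. Part (c) combines the bound on the minimal radius in \cite[Section 2]{GO} with the mean value property in \cite[Theorem 1]{GNO}. Both papers allow systems.

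\begin{theorem}[\cite{GO,GNO}]\label{tGO}
Let $\cA$ be a random field of symmetric maps on $\R^{N\times d}$ that satisfies \eqref{c3} and $\nu I\le\cA\le\nu^{-1}I$. For $|X|\le1$, let $\nabla\Phi$ be the unique stationary, square integrable gradient field of mean zero with $\dv(\cA(X+\nabla\Phi))=0$. The following hold, with constants depending only on $d,N,\nu$, and in (c) also on $\sigma$.
\begin{enumerate}
\item[(a)] $\rho_R*\nabla\Phi(x)=\cO(R^{-d/2})$ for $R\ge1$.
\item[(b)] $\|\Phi-\rho_1*\Phi(0)\|_{L^2(B(x,1))}$ is $\cO(1)$ if $d\ge3$, and $\cO(\ln^{1/2}(2+|x|))$ if $d=2$.
\item[(c)] For $0<\sigma<d$ there is $r_*\ge1$ with $\E\exp((r_*/C)^\sigma)\le2$, such that every solution of $\dv(\cA\nabla U)=0$ in $B_R$ satisfies $\fint_{B_r}|\nabla U|^2\le C\fint_{B_R}|\nabla U|^2$ for $r_*\le r\le R$.
\end{enumerate}
\end{theorem}

By the spectral theorem for the group of translations, bounded functions of $\theta=\xi/|\xi|$ act as Fourier multipliers on stationary square integrable fields of mean zero. Indeed, by ergodicity the spectral measure of such a field has no atom at $\xi=0$. Let $\Pi(D)$ be the projection with symbol $\Pi(\theta)$. Its range consists of the $m$-th gradients, and its kernel of the fields annihilated by $\dv^m$.

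On the range of $\Pi(D)$ we have $\E[G\cdot AG]\ge\E[G\cdot A_0G]\ge\mu\E|G|^2$. The Lax--Milgram theorem therefore gives a unique $G_E$ such that
\[
\Pi(D)G_E=G_E,\qquad\Pi(D)H_E=0,\qquad\text{where }H_E=A(E+G_E)-\bar AE .
\]
Moreover, $E'\cdot\bar AE=\E[(E'+G_{E'})\cdot A(E+G_E)]$. It follows that $|\bar A|\le C$, that $E\cdot\bar AE\ge E\cdot A_0E$, and that $\bar A$ is symmetric if $A$ is.

The next lemma shows that a single second-order corrector contains both the corrector and the dual corrector of $\cL_\eps$.

\begin{lemma}\label{lcor}
There are $X_E\in\bT$, linear in $E$ with $|X_E|\le C|E|$, such that the corrector $\Phi_E$ of $\cA(A)$ in the direction $X_E$ satisfies
\begin{equation}\label{GH}
\nabla\Phi_E\in\bT,\qquad G_E=\se(\nabla\Phi_E)=\nabla(\spp\Phi_E),\qquad H_E=\sj(\nabla\Phi_E).
\end{equation}
For scalar $\zeta\in C_c^\infty(\R^d)$ and $\varphi\in H^m_{loc}(\R^d;\R^n)$,
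\begin{equation}\label{flux}
\Big|\int\zeta\,H_E\cdot\nabla^m\varphi\Big|\le C\int|\nabla\zeta|\,|\Phi_E|\,|\nabla^m\varphi| .
\end{equation}
\end{lemma}

\begin{proof}
Using a right inverse of $(\se,\sj)$, choose $X_E$ with $\se X_E=E$ and $\sj X_E=\bar AE$. Apply the multiplier \eqref{defZ} to $h=G_E+H_E$. The result $Z$ is stationary, square integrable, of mean zero, curl free and $\bT$-valued, with $\se Z=G_E$ and $\sj Z=H_E$. Consequently
\[
\sj(X_E+Z)=A(E+G_E)=A\,\se(X_E+Z).
\]
By \eqref{key}, $\dv(\cA(A)(X_E+Z))=0$. Uniqueness gives $Z=\nabla\Phi_E$, and \eqref{GH} follows with the help of \eqref{pe}.

By \eqref{ej}, the bilinear form $(Z,Y)\mapsto\sj Z\cdot Y$ on $\bT\times\bS$ vanishes at every pair $(w\otimes\xi^k,a\otimes\xi^m)$. By Lemma \ref{lnull}, it is the restriction of a null form. Now \eqref{flux} follows from \eqref{ibp} with $U=\Phi_E$ and $U'=\nabla^{m-1}\varphi$.
\end{proof}

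Theorem \ref{tGO} applies to $\cA(A)$. In particular, for $|E|\le1$ and $R\ge1$,
\begin{equation}\label{clt}
\rho_R*G_E(x)=\cO(R^{-d/2}),\qquad\rho_R*H_E(x)=\cO(R^{-d/2}).
\end{equation}
Put $\phi_E=\spp\Phi_E$. By \eqref{GH} we can choose $\chi_E$ with $\nabla^{m-1}\chi_E=\phi_E$. We take $\Phi,\phi,\chi,G,H$ to be linear in $E$, and regard their values as linear maps on $\bS$.

\begin{lemma}\label{lgrow}
Let $L\ge2$. Put $(\lambda,\gamma)=(1,\frac13)$ if $d\ge3$, and $(\lambda,\gamma)=(\ln^{1/2}L,0)$ if $d=2$. The additive constant in $\Phi$ can be chosen so that, for every cube $K\subset B_L$ of side $R\ge1$,
\begin{align}
\Big(\fint_K|\Phi|^2+|\nabla\Phi|^2\Big)^{1/2}&=\cO(\lambda),\label{g1}\\
\sum_{i=0}^{m-2}R^{i+1-m}\Big(\fint_K|\nabla^i(\chi-P_K)|^2\Big)^{1/2}&=\cO(\lambda R^{-\gamma}).\label{g2}
\end{align}
Here $P_K$ is the polynomial of degree at most $m-2$ with $\int_K\nabla^i(\chi-P_K)=0$ for $i\le m-2$. If $m=1$, the sum is empty and $P_K=0$.
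\end{lemma}

\begin{proof}
Caccioppoli's inequality, Theorem \ref{tGO}(b) near the origin, and stationarity give
\[
\|\nabla\Phi\|_{L^2(B(x,1))}=\cO(1)\quad\text{for all }x.
\]
If $d=2$, normalize by $\rho_1*\Phi(0)=0$. Then \eqref{g1} follows from (b), and \eqref{g2} from \eqref{g1} and Poincar\'e's inequality.

Let $d\ge3$. For $r\ge2$, Theorem \ref{tGO}(a) gives
\[
\partial_r(\rho_r*\Phi)=r\Delta(\rho_r*\Phi)=r\sum_i\partial_i\rho_{r/\sqrt2}*(\rho_{r/\sqrt2}*\partial_i\Phi)=\cO(r^{-d/2}).
\]
Hence $\rho_r*\Phi(x)$ converges as $r\to\infty$. By (a), the limit does not depend on $x$, and we normalize it to be zero. Then
\begin{equation}\label{avg}
\rho_r*\Phi(x)=\cO(r^{1-d/2})\qquad\text{for }r\ge2,\ x\in\R^d .
\end{equation}
Together with \eqref{moll} for $r=2$, this gives $\|\Phi\|_{L^2(B(x,1))}=\cO(1)$ for all $x$, and \eqref{g1} follows.

For \eqref{g2}, let $m\ge2$ and $F=\nabla^{m-2}\chi$, so that $\nabla F=\phi$. Apply \eqref{moll} to $F-\rho_r*F$. Apply Poincar\'e's inequality and \eqref{avg} to $\rho_r*F$. This gives
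\[
\Big(\fint_K\Big|F-\fint_KF\Big|^2\Big)^{1/2}=\cO(r+Rr^{-1/2}).
\]
With $r=2R^{2/3}$ we obtain the required bound for the term $i=m-2$. The other terms follow from Poincar\'e's inequality.
\end{proof}

\begin{remark}
The proof of \eqref{clt} applies to any real homogeneous differential constraint $\mathcal B(D)$ of constant rank, with uniformly positive coefficients. Let $\Pi(\theta)$ be the projection onto $\ker\mathcal B(\theta)$. By the Cayley--Hamilton theorem for $\mathcal B^T\mathcal B$, there is a homogeneous polynomial $p$ of even degree, positive on the sphere, such that $p\Pi$ is a polynomial. One multiplies the right sides of \eqref{ej} by $p(\theta)$ and divides that of \eqref{defZ} by $p(\theta)$. Apart from the degrees of the polynomials, the proofs of \eqref{pos} and of the identities $G_E=\se(\nabla\Phi_E)$, $H_E=\sj(\nabla\Phi_E)$ are unchanged.
\end{remark}

\section{Convergence rates}

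Let $\delta(x)=\dist(x,\partial\Omega)$ and $\Omega_t=\{x\in\Omega:\delta(x)<t\}$, so that $|\Omega_t|\le Ct$. We apply Lemma \ref{lgrow} with $L=C/\eps$, where $\Omega\subset B_C$. Write
\[
G^\eps=G(\cdot/\eps),\quad H^\eps=H(\cdot/\eps),\quad\Phi^\eps=\eps\Phi(\cdot/\eps),\quad\phi^\eps=\eps\phi(\cdot/\eps),
\]
so that $\nabla\phi^\eps=G^\eps$. Let
\[
\mathcal E_\eps(v,\varphi)=\int_\Omega A(x/\eps)\nabla^mv\cdot\nabla^m\varphi,\qquad\mathcal E_0(v,\varphi)=\int_\Omega\bar A\nabla^mv\cdot\nabla^m\varphi .
\]

Consider the dyadic cubes generated by the lattice $\eps\mathbb Z^d$. Those of side $\eps$ are called cells and are denoted by $T$. The maximal dyadic cubes $Q$ with $9Q\subset\Omega$ form a Whitney decomposition of $\Omega$. If $\ell_Q$ is the side of $Q$, then $\delta\approx\ell_Q$ on $7Q$, and the cubes $7Q$ have bounded overlap. Choose a partition of unity $0\le\eta_Q\in C_c^\infty(3Q)$ with $|\nabla^i\eta_Q|\le C\ell_Q^{-i}$ for $i\le m$.

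All sums over $Q$ below run over the Whitney cubes with $\ell_Q\ge\eps$. For these, $3Q$ is a union of cells. The function $\eta=\sum_Q\eta_Q$ belongs to $C_c^\infty(\Omega)$, equals $1$ outside $\Omega_{C\eps}$, and satisfies $|\nabla\eta|\le C/\eps$.

Put $\chi_Q(x)=\eps^m(\chi-P_{3Q/\eps})(x/\eps)$, so that $\nabla^{m-1}\chi_Q=\phi^\eps$. For cells $T\subset\Omega$ define
\begin{align*}
\cC_T&=1+\Big(\fint_{T/\eps}|\Phi|^2+|\nabla\Phi|^2\Big)^{1/2},\\
\cC_Q&=\Big(\sum_{T\subset3Q}\frac{|T|}{|3Q|}\cC_T^2\Big)^{1/2}+\Big(\frac{\ell_Q}\eps\Big)^{1+\gamma}\sum_{i=0}^{m-2}\ell_Q^{i-m}\Big(\fint_{3Q}|\nabla^i\chi_Q|^2\Big)^{1/2}.
\end{align*}
By Lemma \ref{lgrow}, $\cC_T=\cO(\lambda)$ and $\cC_Q=\cO(\lambda)$.

For $v\in H^m(\Omega)\cap H^{m+1}_{loc}(\Omega)$ let $h_Q=\fint_{5Q}\nabla^mv$, and introduce the seminorms
\begin{align*}
a_Q(v)&=\eps\Big(\sum_{T\subset3Q}\cC_T^2\int_{3T}\big(|\nabla^{m+1}v|^2+\ell_Q^{-2}|\nabla^mv-h_Q|^2\big)\Big)^{1/2},\\
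b_Q(v)&=\Big(\frac\eps{\ell_Q}\Big)^{1+\gamma}\cC_Q\,\|\nabla^mv\|_{L^2(5Q)} .
\end{align*}
Since $3T\subset5Q$, Poincar\'e's inequality gives
\begin{equation}\label{wts}
\sum_{T\subset3Q}\int_{3T}\big(|\nabla^{m+1}v|^2+\ell_Q^{-2}|\nabla^mv-h_Q|^2\big)\le C\int_{5Q}|\nabla^{m+1}v|^2 .
\end{equation}

\begin{lemma}\label{ltwo}
Let $v\in H^m(\Omega;\R^n)\cap H^{m+1}_{loc}(\Omega;\R^n)$. Let $h$ be the convolution of $\nabla^mv$ with a standard mollifier supported in $B_\eps$. There is $y\in H_0^m(\Omega;\R^n)$ such that, with $a_Q=a_Q(v)$ and $b_Q=b_Q(v)$,
\begin{align}
\|\nabla^my-\eta G^\eps h\|^2_{L^2(\Omega)}&\le C\sum_Q(a_Q^2+b_Q^2),\label{y1}\\
\|y\|^2_{H^{m-1}(\Omega)}&\le C\sum_Q\big(\ell_Q^2a_Q^2+\eps^2\cC_Q^2\|\nabla^mv\|^2_{L^2(5Q)}\big),\label{y2}
\end{align}
and, for every $\varphi\in H^m_0(\Omega;\R^n)$,
\begin{equation}\label{y3}
\begin{aligned}
|\mathcal E_\eps(v+y,\varphi)-\mathcal E_0(v,\varphi)|
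&\le C\|\nabla^mv\|_{L^2(\Omega_{C\eps})}\|\nabla^m\varphi\|_{L^2(\Omega_{C\eps})}\\
&\quad+C\sum_Q(a_Q+b_Q)\|\nabla^m\varphi\|_{L^2(5Q)} .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The supremum of a mollified function on a cell $T$ is bounded by $C$ times the $L^2$ average of the function on $3T$. Also $\|\nabla^mv-h\|_{L^2(T)}\le C\eps\|\nabla^{m+1}v\|_{L^2(3T)}$. Therefore
\begin{equation}\label{ea}
\big\||\Phi^\eps|\,(|\nabla h|+\ell_Q^{-1}|h-h_Q|)\big\|_{L^2(3Q)}+\|\nabla^mv-h\|_{L^2(3Q)}\le Ca_Q .
\end{equation}
Since $\nabla\eta$ vanishes on $3Q$ unless $\ell_Q\le C\eps$, we also have
\begin{equation}\label{eb}
\big\||\Phi^\eps|\,|h|\,|\nabla\eta|\big\|_{L^2(3Q)}\le Cb_Q .
\end{equation}

On each cube we treat the constant $h_Q$ and the remainder $h-h_Q$ separately. Put $y_Q^0=\eta_Q\chi_Qh_Q$. By the Leibniz rule, there is a fixed bilinear map $\beta$ such that
\[
\big|\nabla^my_Q^0-\eta_QG^\eps h_Q-\beta(\nabla\eta_Q,\phi^\eps h_Q)\big|\le C|h_Q|\sum_{i=0}^{m-2}\ell_Q^{i-m}|\nabla^i\chi_Q|\,1_{3Q}.
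\]
By the definition of $\cC_Q$, the right side has $L^2$ norm at most $Cb_Q$.

Next put $z_Q=\eta_Q\phi^\eps(h-h_Q)$. By \eqref{ea},
\[
\|\nabla z_Q-\eta_QG^\eps(h-h_Q)\|_{L^2}+\ell_Q^{-1}\|z_Q\|_{L^2}\le Ca_Q .
\]
The field $\eta_QG^\eps(h-h_Q)$ takes values in $\bS$. So Lemma \ref{lproj} gives $y_Q^1\in H_0^m(5Q)$ with
\[
\|\nabla^my^1_Q-\eta_QG^\eps(h-h_Q)\|_{L^2}+\ell_Q^{-1}\|\nabla^{m-1}y_Q^1\|_{L^2}\le Ca_Q .
\]

Let $y=\sum_Q(y^0_Q+y^1_Q)$. By \eqref{ea}, replacing $h_Q$ by $h$ in the term $\beta(\nabla\eta_Q,\phi^\eps h_Q)$ changes it by at most $Ca_Q$ in $L^2$. Summing over $Q$, we obtain
\begin{equation}\label{dy}
\nabla^my=\eta G^\eps h+\mathfrak r,\qquad\mathfrak r=\beta(\nabla\eta,\phi^\eps h)+\sum_Q\mathfrak r_Q,
\end{equation}
where $\mathfrak r_Q$ is supported in $5Q$ and $\|\mathfrak r_Q\|_{L^2}\le C(a_Q+b_Q)$. With \eqref{eb} and bounded overlap, this proves \eqref{y1}.

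The Leibniz rule also gives $\|\nabla^{m-1}y_Q^0\|_{L^2}\le C\eps\cC_Q\|\nabla^mv\|_{L^2(5Q)}$. This and the bound for $\nabla^{m-1}y^1_Q$ prove \eqref{y2}.

Finally, write $A^\eps=A(\cdot/\eps)$. By \eqref{dy} and the definition of $H$,
\[
A^\eps\nabla^m(v+y)-\bar A\nabla^mv=(A^\eps-\bar A)\big[(1-\eta)\nabla^mv+\eta(\nabla^mv-h)\big]+A^\eps\mathfrak r+H^\eps(\eta h).
\]
We test this against $\nabla^m\varphi$. For the last term we use \eqref{flux}, rescaled, with the components of $\eta h$ as $\zeta$:
\[
\Big|\int H^\eps(\eta h)\cdot\nabla^m\varphi\Big|\le C\int|\Phi^\eps|\big(\eta|\nabla h|+|h||\nabla\eta|\big)|\nabla^m\varphi| .
\]
Now \eqref{y3} follows from \eqref{ea}, \eqref{eb} and \eqref{dy}.
\end{proof}

We next record what is needed about the homogenized problem. Here $H^{1-m}(\Omega)$ is the dual of $H^{m-1}_0(\Omega)$.

\begin{lemma}\label{lhom}
Under the assumptions of Theorem \ref{trate} on $A$ and $\Omega$, there is $s>2$ such that the following hold for all $t>0$.
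\begin{enumerate}
\item[(a)] $\int_{\Omega_t}|\nabla^mv|^s\le Ct\|v\|^s_{H^{m+1}(\Omega)}$ for every $v\in H^{m+1}(\Omega)$.
\item[(b)] If $\psi_0\in H_0^m(\Omega)$, $\cL_0\psi_0=F$ and $\|F\|_{H^{1-m}(\Omega)}\le1$, then $\psi_0=v_1+v_2$, where
\[
\|v_1\|_{H^{m+1}(\Omega)}\le C,\qquad\cL_0v_2=0\ \text{ in }\Omega,\qquad\int_{\Omega_t}|\nabla^mv_2|^s\le Ct .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in W^{1,1}(\Omega)$, both $\int_{\partial\Omega}|w|$ and $t^{-1}\int_{\Omega_t}|w|$ are bounded by $C\|w\|_{W^{1,1}(\Omega)}$. Apply this to $w=|\nabla^iv|^s$ with $i\le m$ and $2<s\le2+2/d$. By Sobolev's inequality we get (a), and also
\begin{equation}\label{tr}
\sum_{i\le m}\|\nabla^iv\|_{L^s(\partial\Omega)}\le C\|v\|_{H^{m+1}(\Omega)}.
\end{equation}

For (b) we argue as in \cite[proof of Theorem 3.1]{NSX}. Write $F=\sum_{|\alpha|\le m-1}D^\alpha F^\alpha$ with $\|F^\alpha\|_{L^2(\Omega)}\le C$. Extend each $F^\alpha$ by zero, and let $v_1$ be the convolution of the resulting distribution with the fundamental solution of $\cL_0$. Then $\|v_1\|_{H^{m+1}(\Omega)}\le C$. The function $v_2=\psi_0-v_1$ solves $\cL_0v_2=0$ and has the Dirichlet data of $-v_1$.

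If $n=1$ or $A=A^*$, replacing $\bar A$ by its symmetric part does not change $\cL_0$. So the theorem of Pipher and Verchota \cite{PV,Ve} applies; see also \cite{KS}. It states that for a real symmetric Legendre--Hadamard system with constant coefficients in a Lipschitz domain, and for $s$ close to $2$, the nontangential maximal function of $\nabla^mv_2$ is bounded in $L^s(\partial\Omega)$ by the norm of the Dirichlet data in the Whitney--Sobolev space $W\!A^{m,s}(\partial\Omega)$. By \eqref{tr} and density, our data belong to this space and have norm at most $C$. Integrating the maximal function estimate over $\Omega_t$ finishes the proof.
\end{proof}

Define $p\in(2,\infty)$ by $1/p=1/2-1/s$. For dyadic $t=2^i\eps\le\operatorname{diam}\Omega$, $i\ge0$, put
\[
\cY_t=\Big(\frac1t\sum_{\ell_Q=t}|Q|\,\cC_Q^p\Big)^{1/p}.
\]
Since $|\Omega_{Ct}|\le Ct$, we have $\cY_t=\cO(\lambda)$. By H\"older's inequality,
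\begin{equation}\label{hol}
\int_{\Omega_{Ct}}|w|^s\le Ct\quad\Longrightarrow\quad\sum_{\ell_Q=t}\cC_Q^2\int_{7Q}|w|^2\le Ct\,\cY_t^2 .
\end{equation}

The next lemma is a large-scale Rellich estimate. Its random constant is independent of $F$, as the duality argument requires. This is where $s>2$ is needed.

\begin{lemma}\label{lrel}
Under the assumptions of Theorem \ref{trate} on $A$ and $\Omega$, for every $t\ge\eps$ there is a random variable $\cX_t=\cO(\lambda)$ with the following property. For every $F\in H^{1-m}(\Omega)$, the solution $\psi_\eps\in H^m_0(\Omega)$ of $\cL_\eps\psi_\eps=F$ satisfies
\begin{equation}\label{rel}
\|\nabla^m\psi_\eps\|_{L^2(\Omega_t)}\le\cX_t\,t^{1/2}\|F\|_{H^{1-m}(\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|F\|_{H^{1-m}}=1$, and let $\psi_0=v_1+v_2$ be as in Lemma \ref{lhom}. Then $\int_{\Omega_\tau}|\nabla^m\psi_0|^s\le C\tau$ for all $\tau>0$, and so $\|\nabla^m\psi_0\|_{L^2(\Omega_\tau)}\le C\tau^{1/2}$.

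By \eqref{wts},
\[
\sum_Qa_Q(v_1)^2\le C\eps^2\max_{T\subset\Omega}\cC_T^2\le C\eps\Big(\sum_{T\subset\Omega}|T|\,\cC_T^{2d}\Big)^{1/d}.
\]
Interior estimates for $\cL_0$, applied to $\nabla^mv_2$, give
\begin{equation}\label{av2}
a_Q(v_2)\le C\frac\eps{\ell_Q}\,\cC_Q\,\|\nabla^mv_2\|_{L^2(7Q)} .
\end{equation}
Using \eqref{hol} for $a_Q(v_2)$ and $b_Q(\psi_0)$, we obtain
\[
\sum_Q\big(a_Q(\psi_0)^2+b_Q(\psi_0)^2\big)\le C\eps\mathcal Z^2,\qquad
\mathcal Z^2=1+\Big(\sum_{T\subset\Omega}|T|\,\cC_T^{2d}\Big)^{1/d}+\sum_\tau\frac\eps\tau\,\cY_\tau^2,
\]
where $\tau\ge\eps$ runs over the dyadic scales. The variable $\mathcal Z$ is $\cO(\lambda)$ and does not depend on $F$.

Let $y$ and $h$ be given by Lemma \ref{ltwo} for $v=\psi_0$. Take $\varphi=\psi_\eps-\psi_0-y$ in \eqref{y3}. Since $\mathcal E_\eps(\psi_\eps,\varphi)=\mathcal E_0(\psi_0,\varphi)$, \eqref{gar} gives $\|\nabla^m\varphi\|_{L^2(\Omega)}\le C\eps^{1/2}\mathcal Z$. Together with \eqref{y1}, this yields
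\[
\|\nabla^m\psi_\eps\|_{L^2(\Omega_t)}\le C\eps^{1/2}\mathcal Z+Ct^{1/2}+\|\eta G^\eps h\|_{L^2(\Omega_t)} .
\]
For the last term we sum over the cells $T\subset\bigcup_Q3Q$ that meet $\Omega_t$. For these $3T\subset\Omega_{Ct}$, and H\"older's inequality gives
\[
\|\eta G^\eps h\|^2_{L^2(\Omega_t)}\le C\sum_T\cC_T^2\int_{3T}|\nabla^m\psi_0|^2\le Ct\Big(\frac1t\sum_{T\subset\Omega_{Ct}}|T|\,\cC_T^p\Big)^{2/p}.
\]
The last factor is $\cO(\lambda^2)$ and does not depend on $F$. This proves \eqref{rel}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{trate}]
We may assume $\|u_0\|_{H^{m+1}(\Omega)}=1$. Let $y$ be given by Lemma \ref{ltwo} for $v=u_0$, and put $w=u_\eps-u_0-y\in H_0^m(\Omega)$.

The function $u_0$ is deterministic. By \eqref{wts}, $\eps^{-2}\sum_Qa_Q(u_0)^2$ is therefore a combination of the variables $\cC_T^2$ with deterministic nonnegative weights of sum at most $C$. The same reasoning applies to the right side of \eqref{y2}. Hence
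\begin{equation}\label{au}
\Big(\sum_Qa_Q(u_0)^2\Big)^{1/2}=\cO(\eps\lambda),\qquad\|y\|_{H^{m-1}(\Omega)}=\cO(\eps\lambda).
\end{equation}
By Lemma \ref{lhom}(a) and \eqref{hol},
\begin{equation}\label{bu}
\|\nabla^mu_0\|_{L^2(\Omega_{C\eps})}\le C\eps^{1/2},\qquad\Big(\sum_{\ell_Q=t}b_Q(u_0)^2\Big)^{1/2}\le C\Big(\frac\eps t\Big)^{1+\gamma}t^{1/2}\,\cY_t .
\end{equation}

It remains to estimate $w$. Let $\|F\|_{H^{1-m}(\Omega)}\le1$, and let $\psi_\eps\in H_0^m(\Omega)$ solve $\cL^*_\eps\psi_\eps=F$. Then $\|\nabla^m\psi_\eps\|_{L^2(\Omega)}\le C$. Since $A^*$ satisfies the same hypotheses as $A$, \eqref{rel} holds for $\psi_\eps$ with constants $\cX^*_t=\cO(\lambda)$. We have
\[
\langle F,w\rangle=\mathcal E_\eps(w,\psi_\eps)=\mathcal E_0(u_0,\psi_\eps)-\mathcal E_\eps(u_0+y,\psi_\eps).
\]
Apply \eqref{y3}, and use \eqref{bu} and \eqref{rel} at each dyadic scale $t\ge\eps$. This gives
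\begin{equation}\label{fin}
|\langle F,w\rangle|\le C\eps\,\cX^*_{C\eps}+C\Big(\sum_Qa_Q(u_0)^2\Big)^{1/2}+C\eps\sum_t\Big(\frac\eps t\Big)^\gamma\cY_t\,\cX^*_{Ct} .
\end{equation}
The right side does not depend on $F$, so it bounds $\|w\|_{H^{m-1}(\Omega)}$.

If $d\ge3$, then $\lambda=1$ and $\gamma=1/3$, and the right side of \eqref{fin} is $\cO(\eps)$. If $d=2$, then $\lambda^2\le C\ln(1/\eps)$ and the sum has at most $C\ln(1/\eps)$ terms, so the right side is $\cO(\eps\ln^2(1/\eps))$. In view of \eqref{au}, this proves \eqref{rate}.
\end{proof}

\begin{remark}\label{ropt}
Suppose that $\int_\Omega\E|G(0)\nabla^mu_0(x)|^2dx>0$. Then
\[
\liminf_{\eps\to0}\eps^{-2}\,\E\|u_\eps-u_0\|^2_{H^{m-1}(\Omega)}>0.
\]
Indeed, \eqref{y3} with $\varphi=w$, together with \eqref{y1}, \eqref{au} and \eqref{bu}, shows that $\nabla^m(u_\eps-u_0)-G^\eps\nabla^mu_0\to0$ in $L^2(\mathbb P\times\Omega)$. Extend both terms by zero and convolve with $\rho_{\tau\eps}$, where $\tau>0$ is fixed. The first term then has norm at most $C(\tau\eps)^{-1}(\E\|u_\eps-u_0\|^2_{H^{m-1}})^{1/2}$. The squared norm of the second tends to $\int_\Omega\E|(\rho_\tau*G)(0)\nabla^mu_0(x)|^2dx$, which is positive for small $\tau$.
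\end{remark}

\begin{remark}
If $g=0$ and $f\in H^{1-m}(\Omega)$, the assumption $u_0\in H^{m+1}$ can be dropped at the cost of one logarithm. Split $u_0=v_1+v_2$ by Lemma \ref{lhom}(b), and use \eqref{au} for $v_1$. By \eqref{av2}, the terms $a_Q(v_2)$ enter \eqref{fin} like the terms $b_Q$ with $\gamma=0$. For $d\ge3$ we obtain
\[
\|u_\eps-u_0\|_{H^{m-1}(\Omega)}=\cO\big(\eps\ln(1/\eps)\|f\|_{H^{1-m}(\Omega)}\big).
\]
This is the analogue, for every order and for measurable coefficients, of the rate in \cite{WX}.
\end{remark}

\section{$C^{m-1,1}$ estimates}

\begin{proof}[\bf Proof of Theorem \ref{tlip}]
After rescaling, $\eps=1$. Let $r_*$ be the radius given by Theorem \ref{tGO}(c) for $\cA(A)$. Suppose that $\cL_1v=0$ in $B_t$ and $r_*\le r\le t$. Let $U$ be the function associated with $v$ in $B_t$ by Theorem \ref{tred}. By \eqref{lift},
\begin{equation}\label{homlip}
\fint_{B_r}|\nabla^mv|^2\le C\fint_{B_r}|\nabla U|^2\le C\fint_{B_t}|\nabla U|^2\le C\fint_{B_t}|\nabla^mv|^2 .
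\end{equation}

Now let $u$ solve the inhomogeneous system, and let $K$ denote the sum over $\alpha$ in \eqref{lip}. Put $R_i=2^{-i}R$, and let $v_i\in H_0^m(B_{R_i})$ solve $\cL_1v_i=\sum D^\alpha f^\alpha$ in $B_{R_i}$. By \eqref{gar} and the inequalities of Poincar\'e and H\"older,
\[
\Big(\fint_{B_{R_i}}|\nabla^mv_i|^2\Big)^{1/2}\le C\sum_{|\alpha|\le m-1}R_i^{m-|\alpha|}\Big(\fint_{B_{R_i}}|f^\alpha|^q\Big)^{1/q}\le C2^{-i(1-d/q)}K .
\]
Choose $l$ with $R_{l+1}<r\le R_l$. In $B_r$ write
\[
u=(u-v_0)+\sum_{i=0}^{l-1}(v_i-v_{i+1})+v_l .
\]
Estimate \eqref{homlip} applies to $u-v_0$ with $t=R$, and to $v_i-v_{i+1}$ with $t=R_{i+1}$. The term $v_l$ is estimated directly, as $r>R_l/2$. Since $q>d$, the resulting geometric series converges, and \eqref{lip} follows.
\end{proof}

\end{document}
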